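\documentclass[twocolumn,amsmath,amssymb,pra]{revtex4}

\begin{document}

\title{Quantum state tomography of an $N$-qubit chain in an open waveguide with one frequency-modulated ancilla}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that an arbitrary mixed state of $N$ qubits in an open waveguide can be probed by controlling and reading only one ancillary qubit. If only its frequency is modulated, its final population determines every element of the density matrix allowed by the excitation-number symmetry, if and only if no two neighboring qubits of the chain are separated by a multiple of half a wavelength. This holds for every $N$, apart from finitely many ancilla decay rates and finitely many ancilla positions per half wavelength. Pulses of $4N$ steps suffice, and the number of settings is the smallest possible. If the ancilla can also be driven, the same condition gives the entire density matrix, with no exceptional ancilla parameters. For one excitation we obtain closed reconstruction formulas.

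\begin{description}
\item[Keywords]
open quantum systems, many-qubit states, quantum state tomography, waveguides, dark states
\end{description}
\end{abstract}

\maketitle

\section{Introduction}

Quantum state tomography recovers a density matrix from measurements on many identically prepared systems. In superconducting circuits each qubit is usually rotated by its own gate pulses and then read in the energy basis \cite{Steffen}. The hardware needed for this grows with the number of qubits, which motivates schemes that use a single probe \cite{Yuasa,Tufarelli}. For a closed system that is fully controllable through one qubit, a random drive of that qubit is almost always sufficient \cite{Yang}. For generic dissipative dynamics, the time dependence of one observable is enough \cite{Kech,Peruzzo}. These results do not decide whether a particular non-generic system is observable. That requires a rank test in a space of dimension $4^N$ \cite{DAlessandro,Peruzzo}.

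Qubits in an open waveguide form such a system \cite{Sheremet}. Their couplings are fixed by a few rates and distances, they have a symmetry associated with the excitation number, and they can support dark states \cite{Mirhosseini,Zanner,Holzinger,Rubies}. Greenberg and Shtygashev \cite{GS} proposed to measure the relative phase of two such qubits by modulating the frequency of a third one placed between them. They treat pure states with one excitation and a spacing of one wavelength, keep the first term of the Magnus expansion, and read both measured qubits. The emitted field has also been used to reconstruct a two-qubit state \cite{Shah}, and it has been proposed as a means of verifying a given singly excited state of a longer array \cite{Lin}.

Here we extend the frequency-modulation method of Ref.~\cite{GS} to any number of qubits, any number of excitations and mixed states. The coupling rates and positions are arbitrary, and no approximation is made beyond the Markovian master equation. We place the ancilla outside the chain and find a necessary and sufficient condition for reconstruction that involves only the distances between neighbors. We know of no earlier criterion of this kind for the many-excitation problem.

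Unlike in Ref.~\cite{GS}, the measured qubits need no readout either. All control and all measurements involve the ancilla alone.

Section~\ref{problem} gives the equations of motion and defines the measurement. The main results are in Section~\ref{tomo}. Subsection~\ref{free} shows that the light emitted in one direction determines the state. Subsection~\ref{mod} shows that a frequency-modulated ancilla can extract this information, and Subsection~\ref{drive} adds a drive. Subsection~\ref{single} contains explicit formulas for one excitation. The derivations are in Appendices~\ref{appA} and \ref{appB}.

\section{Formulation of the problem}\label{problem}

The register consists of $N$ qubits of frequency $\Omega$ at $x_1<\dots<x_N$. The ancilla, labeled $j=0$, is at $x_0<x_1$ and has frequency $\Omega+f(t)$. We set $\hbar=1$, $k=\Omega/v_g=2\pi/\lambda$ and $\theta_j=kx_j$. Qubit $j$ has the lowering operator $\sigma_j$ and emits into the waveguide at the rate $\Gamma_j>0$. The ancilla may have an additional damping $\gamma'\ge0$, so its total decay rate is $\gamma=\Gamma_0+\gamma'$. We write $s=\sigma_0$ and $n=s^\dagger s$. All parameters are assumed known.

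In the rotating frame, the master equation \cite{Lalumiere,Sheremet} has the Heisenberg-picture generator $\mathcal L+f(t)\mathcal Z+h(t)\mathcal X$, where
\begin{align}
\mathcal LX={}&\sum_{j,l=0}^N\left(J_{jl}[\sigma_j^\dagger,X]\sigma_l+J_{jl}^*\sigma_l^\dagger[X,\sigma_j]\right)\nonumber\\
&+\gamma'\left(s^\dagger Xs-\tfrac12\{n,X\}\right),\label{L}\\
J_{jl}={}&\tfrac12\sqrt{\Gamma_j\Gamma_l}\,e^{i|\theta_j-\theta_l|},
\end{align}
and $\mathcal ZX=i[n,X]$, $\mathcal XX=i[s+s^\dagger,X]$. The resonant drive $h(t)$ is zero except in Subsection~\ref{drive}. For one excitation, Eq.~(\ref{L}) reduces to amplitude equations of the form used in Ref.~\cite{GS}.

We also consider a \emph{one-way} variant, in which an isolator stops the light of the ancilla from reaching the register. The terms with $l=0$, $j\ge1$ are then absent from Eq.~(\ref{L}) \cite{Cascade}.

Each run starts with the register in the unknown state $\rho$ and the ancilla in its ground state $|g\rangle$. We apply a pulse of $M$ constant steps, with durations $\tau_m$ and heights $f_m,h_m$, and read the ancilla once, at the end. It is found excited with probability
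\begin{equation}\label{E}
P={\rm Tr}(\rho E),\quad
E=\langle g|\left(e^{\tau_1\mathcal L_1}\cdots e^{\tau_M\mathcal L_M}n\right)|g\rangle,
\end{equation}
where $\mathcal L_m=\mathcal L+f_m\mathcal Z+h_m\mathcal X$. The pulse parameters are restricted to
\begin{equation}\label{box}
0<\tau_m<\tau_{\max},\quad |f_m|<f_{\max},\quad |h_m|<h_{\max},
\end{equation}
with arbitrary positive bounds. ``Almost every'' refers to the Lebesgue measure on these parameters.

Let $\mathcal H_p$ be the subspace of register states with $p$ excitations, $Q_p$ its projector, and $|G\rangle$ the register ground state. Register operators of the form $\sum_pQ_pYQ_p$ are called number-conserving. They form a space $\mathcal N$ of dimension
\begin{equation}
\nu=\sum_{p=0}^N\binom Np^2=\binom{2N}{N}.
\end{equation}
For $h=0$ the generator commutes with a common rotation of all qubits about the $z$ axis, so $E\in\mathcal N$. Frequency modulation can therefore reveal at most
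\begin{equation}
\rho_c=\sum_{p=0}^NQ_p\rho\,Q_p .
\end{equation}
For a state with a definite number of excitations, or a mixture of such states, $\rho_c=\rho$. Since $\rho_c$ has $\nu-1$ real parameters and each pulse yields one linear function of them, at least $\nu-1$ pulses are needed.

The condition that governs the problem is
\begin{equation}\label{C}
\frac{2(x_{j+1}-x_j)}{\lambda}\notin\mathbb Z,\qquad j=1,\dots,N-1 .
\end{equation}
Distances between non-neighboring qubits are unrestricted. For example, a chain with spacing $\lambda/4$ satisfies Eq.~(\ref{C}).

\section{Tomography of the $N$-qubit state}\label{tomo}

\subsection{Free evolution of the register}\label{free}

Without the ancilla, a register operator $Y$ evolves with the generator
\begin{equation}\label{D}
\mathcal DY=K^\dagger Y+YK+2\sum_{j,l=1}^N({\rm Re}\,J_{jl})\,\sigma_j^\dagger Y\sigma_l,
\end{equation}
where $K=-\sum_{j,l=1}^NJ_{jl}\sigma_j^\dagger\sigma_l$. The field emitted toward the ancilla is proportional to
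\begin{equation}\label{B}
B=\sum_{j=1}^Nb_j\sigma_j,\qquad b_j=\tfrac12\sqrt{\Gamma_0\Gamma_j}\,e^{i(\theta_j-\theta_1)} .
\end{equation}
Suppose that Eq.~(\ref{C}) holds. In Appendix~\ref{appA} we prove that for every $p\ge1$ and every complex $\kappa$,
\begin{equation}\label{nodark}
\psi\in\mathcal H_p,\quad K\psi=\kappa\psi,\quad B\psi=0\quad\Longrightarrow\quad\psi=0 .
\end{equation}
Thus no excited eigenstate is dark, even on one side of the chain.

Next we define, for $t\ge0$,
\begin{equation}\label{AB}
\mathcal A_tY=e^{t\mathcal D}(B^\dagger Y),\qquad \mathcal B_tY=e^{t\mathcal D}(YB).
\end{equation}
By the quantum regression theorem, products of these maps applied to the identity describe multi-time correlation functions of the emitted field. Appendix~\ref{appA} shows that, as the times vary, the operators
\begin{equation}\label{words}
\mathcal B_{t_p'}\mathcal A_{t_p}\cdots\mathcal B_{t_1'}\mathcal A_{t_1}1,\qquad p=0,\dots,N,
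\end{equation}
span $\mathcal N$. It also shows that the operators
\begin{equation}\label{words2}
\mathcal B_{t_q'}\cdots\mathcal B_{t_1'}\mathcal A_{t_p}\cdots\mathcal A_{t_1}1,\qquad p,q=0,\dots,N,
\end{equation}
span all register operators. The light leaving one end of the chain therefore determines $\rho$, although the light leaving the other end is lost.

\subsection{Measurement of the density matrix by frequency modulation}\label{mod}

Weakly coupled two-level sensors are a known way to access photon correlations \cite{delValle}. Here there is only one sensor, it is read once, and it acts back on the register with a coupling that need not be weak. Our main result is that it is nevertheless sufficient.

\emph{(i) Suppose that Eq.~(\ref{C}) holds. There are a finite set $\Delta$ of rates and a set $\Sigma$ of fewer than $N\nu/2$ complex numbers, both fixed by the register alone, with the following property. If}
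\begin{equation}\label{generic}
\gamma\notin\Delta,\qquad e^{2ik(x_1-x_0)}\notin\Sigma,
\end{equation}
\emph{then for almost every choice of $\nu-1$ pulses of $4N$ steps with $h=0$, the probabilities $P_1,\dots,P_{\nu-1}$ determine $\rho_c$ for every state $\rho$. In the one-way variant, Eq.~(\ref{generic}) is not needed.}

\emph{(ii) If Eq.~(\ref{C}) fails, there are two orthogonal states with definite excitation numbers that give the same $P$ for every ancilla and every modulation $f(t)$.}

Statement (i) is derived in Appendix~\ref{appB}. The set $\Delta$ consists of the positive differences between eigenvalues of $\mathcal D$ on $\mathcal N$. In particular, every $\gamma>(\sum_{j=1}^N\sqrt{\Gamma_j})^2$ is allowed.

To prove (ii), let $\theta_{j+1}-\theta_j=m\pi$ with an integer $m$. Then $J_{l,j+1}/\sqrt{\Gamma_{j+1}}=(-1)^mJ_{lj}/\sqrt{\Gamma_j}$ for all $l=0,\dots,N$. The state
\begin{equation}
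|d\rangle\propto\left(\sqrt{\Gamma_{j+1}}\,\sigma_j^\dagger-(-1)^m\sqrt{\Gamma_j}\,\sigma_{j+1}^\dagger\right)|G\rangle
\end{equation}
is annihilated by $\sum_{l'}J_{ll'}\sigma_{l'}$ and by $\sum_{l'}J^*_{ll'}\sigma_{l'}$ for every $l$. Hence $|g\rangle|d\rangle$ is stationary for any $f(t)$, as is $|g\rangle|G\rangle$, and both give $P=0$.

The wavelength-spaced layout of Ref.~\cite{GS} avoids this obstruction for $N=2$ because the register qubits are read as well. That remedy fails for $N\ge3$. For identical qubits one wavelength apart, all $J_{jl}$ are equal. The two orthogonal states $3^{-1/2}\sum_{j=1}^3e^{\pm2\pi ij/3}\sigma_j^\dagger|G\rangle$ are then stationary under any modulation of the ancilla, and they have the same populations.

In case (i) the reconstruction is linear. We compute $E_1,\dots,E_{\nu-1}$ from Eq.~(\ref{E}) and set $E_0=1$. These operators form a basis of $\mathcal N$. If $F_r$ is the dual basis, ${\rm Tr}(E_rF_{r'})=\delta_{rr'}$, then
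\begin{equation}\label{rec}
\rho_c=F_0+\sum_{r=1}^{\nu-1}P_rF_r .
\end{equation}
With $N_s$ runs per pulse, replacing each $P_r$ by the observed frequency gives an unbiased estimate. Its mean squared Hilbert--Schmidt error is at most $\sum_{r\ge1}{\rm Tr}F_r^2/(4N_s)$.

\subsection{Coherences between different excitation numbers}\label{drive}

A drive on the ancilla breaks the rotation symmetry and also removes the restrictions (\ref{generic}). Appendix~\ref{appB} proves the following.

\emph{(iii) Suppose that Eq.~(\ref{C}) holds. For every $\Gamma_0>0$, $\gamma'\ge0$ and $x_0<x_1$, almost every choice of $4^N-1$ pulses $(f,h)$ of $8N$ steps determines the entire density matrix $\rho$.}

The number of pulses is again minimal. The statement includes the case of $N+1$ identical, equally spaced qubits with any spacing that is not a multiple of $\lambda/2$.

For a register of identical qubits, Eq.~(\ref{C}) remains necessary. Indeed, if $\theta_{j+1}-\theta_j=m\pi$, the generator is invariant under $\sigma_j\leftrightarrow(-1)^m\sigma_{j+1}$. The states $\sigma_j^\dagger|G\rangle$ and $\sigma_{j+1}^\dagger|G\rangle$ then give the same $P$ for every pulse.

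\subsection{Closed formulas for one excitation}\label{single}

Let the register contain at most one excitation, and put $\rho_{jl}=\langle G|\sigma_j\rho\,\sigma_l^\dagger|G\rangle$. Here frequency modulation suffices for every ancilla. The single-excitation amplitudes obey
\begin{equation}
\dot\beta_j=\sum_{l=0}^NA_{jl}\beta_l-if(t)\delta_{j0}\beta_0,
\end{equation}
with $A_{jl}=-J_{jl}-\tfrac12\gamma'\delta_{j0}\delta_{l0}$. Define $u_j(t)=(e^{At})_{0j}$ and
\begin{equation}
C(t,t')=\sum_{j,l=1}^Nu_j(t)\rho_{jl}u_l^*(t').
\end{equation}
Without modulation, a readout at time $t$ gives $P(t)=C(t,t)$.

Now apply an impulsive pulse of area $\int f\,dt=\pm\pi/2$ at a time $t'<t$. It multiplies $\beta_0$ by $\mp i$, so $u_j(t)$ is replaced by $u_j(t)-(1\pm i)u_0(t-t')u_j(t')$. Let $P_\pm$ be the resulting probabilities, and set
\begin{equation}
R_\pm=P_\pm-P(t)-2|u_0(t-t')|^2P(t').
\end{equation}
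Expanding the square gives $R_\pm=2\,{\rm Re}[(-1\pm i)u_0^*(t-t')C(t,t')]$, and therefore
\begin{equation}\label{Ctt}
C(t,t')=-\frac{(1+i)R_++(1-i)R_-}{4u_0^*(t-t')} .
\end{equation}
Choose the times $t_r=r\tau$, $r=1,\dots,N$, and form the $N\times N$ matrices $U_{rj}=u_j(t_r)$ and $C_{rr'}=C(t_r,t_{r'})$. The matrix $C$ is Hermitian, and
\begin{equation}\label{rho1}
(\rho_{jl})=U^{-1}C\,(U^\dagger)^{-1}.
\end{equation}
This uses $N$ unmodulated and $N(N-1)$ modulated settings, one for each of the $N^2$ real unknowns. Under Eq.~(\ref{C}), $U$ is invertible and the denominators in Eq.~(\ref{Ctt}) are nonzero for all $\tau>0$ outside a discrete set (Appendix~\ref{appA}). By continuity, sufficiently short pulses of finite height also give an invertible linear system.

As an example, take three identical qubits with spacing $\lambda/4$ and $\gamma'=0$. With $\omega=\sqrt7\,\Gamma/4$,
\begin{align}
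u_1&=-\frac{2i}{\sqrt7}\,e^{-\Gamma t/4}\sin\omega t,\\
u_{0,2}&=\frac12e^{-\Gamma t/4}\left(\cos\omega t+\frac{\sin\omega t}{\sqrt7}\right)\pm\frac12e^{-\Gamma t}.
\end{align}
Since $u_1$ is imaginary and $u_2$ is real, the unmodulated signal does not depend on ${\rm Re}\,\rho_{12}$. The modulation is thus indispensable here. Equations~(\ref{Ctt}) and (\ref{rho1}) recover $\rho_{11}$, $\rho_{22}$ and $\rho_{12}$ from four settings.

\section{Conclusion}

One ancilla at the end of a qubit chain is sufficient for tomography when no two neighbors in the chain are a multiple of half a wavelength apart. With frequency modulation alone it gives all the information that symmetry allows, and the condition on the spacings is necessary. With a drive it gives the whole state. In both cases the number of settings is minimal, and the number of steps per pulse is linear in $N$.

Two questions remain open. First, we have not bounded the operators $F_r$ in Eq.~(\ref{rec}), so we make no claim that the required number of runs is small. Very weak or short pulses give a poorly conditioned inversion. Second, we do not know whether reconstruction actually fails at the values excluded by Eq.~(\ref{generic}). For odd $N$ and equal register rates $\Gamma$, the set $\Delta$ contains $\Gamma$, because exchanging ground and excited levels maps the two central sectors onto each other and shifts $K$ by $\Gamma/2$. In that case (i) requires an ancilla with a slightly different total decay rate, whereas (iii) and Eq.~(\ref{rho1}) do not.

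\appendix

\section{Derivation of the results for free evolution}\label{appA}

\subsection{Absence of dark states}

We prove Eq.~(\ref{nodark}). In this subsection the indices run over the register. Define
\begin{align}
c_\pm&=\sum_j\sqrt{\Gamma_j}\,e^{\pm i\theta_j}\sigma_j,\\
T&=\sum_{l<j}\sqrt{\Gamma_j\Gamma_l}\,\sin(\theta_j-\theta_l)\,\sigma_j^\dagger\sigma_l ,
\end{align}
so that $B\propto c_+$. Comparing the coefficients of $\sigma_j^\dagger\sigma_l$ gives
\begin{align}
K&=-\tfrac12c_+^\dagger c_+-iT=-\tfrac12c_-^\dagger c_--iT^\dagger,\label{K1}\\
K+K^\dagger&=-\tfrac12\left(c_+^\dagger c_++c_-^\dagger c_-\right).\label{K2}
\end{align}
Introduce the operator
\begin{equation}
W=\sum_j(2j-N-1)\,\sigma_j^\dagger\sigma_j,
\end{equation}
and call its eigenvalues weights. We have $T=\sum_{r\ge1}T_r$, where $T_r$ contains the terms with $j-l=r$ and raises the weight by $2r$. Hence $T$ is nilpotent.

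Suppose that $\psi\ne0$, $K\psi=\kappa\psi$ and $c_+\psi=0$. Equation~(\ref{K1}) gives $T\psi=i\kappa\psi$, so $\kappa=0$ and $T\psi=0$. Equation~(\ref{K2}) then gives $c_-\psi=0$, and the second form in Eq.~(\ref{K1}) gives $T^\dagger\psi=0$.

Let $\psi_{\min}$ and $\psi_{\max}$ be the nonzero components of $\psi$ of lowest and highest weight, $w_{\min}$ and $w_{\max}$. The component of $T\psi$ of weight $w_{\min}+2$ and the component of $T^\dagger\psi$ of weight $w_{\max}-2$ yield
\begin{equation}\label{ext}
T_1\psi_{\min}=0,\qquad T_1^\dagger\psi_{\max}=0 .
\end{equation}

We now use an $sl_2$ argument of the type developed by Proctor for combinatorial problems \cite{Proctor}. Write $T_1=\sum_{j=1}^{N-1}a_j\sigma_{j+1}^\dagger\sigma_j$. By Eq.~(\ref{C}), all the real numbers $a_j$ are nonzero, so we can define
\begin{equation}
V=\sum_{j=1}^{N-1}\frac{j(N-j)}{a_j}\,\sigma_j^\dagger\sigma_{j+1}.
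\end{equation}
Terms of $T_1$ and $V$ on different bonds commute. Thus
\begin{equation}
[T_1,V]=\sum_{j=1}^{N-1}j(N-j)\left(\sigma_{j+1}^\dagger\sigma_{j+1}-\sigma_j^\dagger\sigma_j\right)=W .
\end{equation}
Also $[W,T_1]=2T_1$ and $[W,V]=-2V$. So $(T_1,V,W)$ is a representation of $sl_2$, with $T_1$ as the raising operator. Likewise $(V^\dagger,T_1^\dagger,W)$ is a representation with $T_1^\dagger$ as the lowering operator.

In a finite-dimensional representation of $sl_2$, a weight vector annihilated by the raising operator has nonnegative weight, and one annihilated by the lowering operator has nonpositive weight \cite{Humphreys}. Equation~(\ref{ext}) therefore gives $0\le w_{\min}\le w_{\max}\le0$, so $W\psi=0$.

The vectors $\sigma_j\psi$ now lie in eigenspaces of $W$ with the distinct weights $N+1-2j$. Hence $c_+\psi=0$ implies $\sigma_j\psi=0$ for every $j$. This means $\psi\propto|G\rangle$, which contradicts $p\ge1$.

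\subsection{Completeness of the correlation functions}

For $1\le p\le N$, the vectors $\psi\in\mathcal H_p$ with $Be^{Kt}\psi=0$ for all $t\ge0$ form a $K$-invariant subspace. If it were nonzero, it would contain an eigenvector of $K$, contrary to Eq.~(\ref{nodark}). (This is the Hautus test \cite{Hautus}.) Taking orthogonal complements, we obtain
\begin{equation}\label{span}
{\rm span}\left\{e^{K^\dagger t}B^\dagger\phi:\ \phi\in\mathcal H_{p-1},\ t\ge0\right\}=\mathcal H_p .
\end{equation}

We say that $Y$ has order $(p,q)$ if it is a sum of blocks $Q_{p+m}YQ_{q+m}$ with $m\ge0$. We call $Z=Q_pYQ_q$ its leading block. The identity has order $(0,0)$ and leading block $|G\rangle\langle G|$.

The last term in Eq.~(\ref{D}) raises both block indices by one. Hence $e^{t\mathcal D}$ preserves the order and maps $Z$ to $e^{K^\dagger t}Ze^{Kt}$. It follows that $\mathcal A_t$ and $\mathcal B_t$ raise $p$ and $q$, respectively, by one, and act on the leading block as
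\begin{equation}
Z\mapsto e^{K^\dagger t}B^\dagger Ze^{Kt},\qquad Z\mapsto e^{K^\dagger t}ZBe^{Kt}.
\end{equation}

Suppose that the leading blocks of a family of operators span all maps $\mathcal H_q\to\mathcal H_p$, with $p<N$. Apply $\mathcal A_t$ to the family. Since $e^{Kt}$ is invertible, for each $t$ the new leading blocks span all the operators $e^{K^\dagger t}B^\dagger|\phi\rangle\langle\chi|$ with $\phi\in\mathcal H_p$ and $\chi\in\mathcal H_q$. By Eq.~(\ref{span}), as $t$ varies they span all maps $\mathcal H_q\to\mathcal H_{p+1}$. The adjoint argument applies to $\mathcal B_t$.

By induction, for any fixed arrangement of $p\le N$ factors $\mathcal A$ and $q\le N$ factors $\mathcal B$ applied to $1$, the leading blocks span all maps $\mathcal H_q\to\mathcal H_p$. At fixed $p-q$ these operators are triangular with respect to the blocks. Descending induction on $p$ then shows that they span all operators with that value of $p-q$. This proves the statements about Eqs.~(\ref{words}) and (\ref{words2}).

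\subsection{Invertibility in Eq.~(\ref{rho1})}

Let $e_0=(1,0,\dots,0)$. If the rows $e_0A^r$, $r=0,\dots,N$, were linearly dependent, their common kernel would be nonzero. By the Cayley--Hamilton theorem it would be $A$-invariant, so it would contain an eigenvector $v$ of $A$ with $v_0=0$. Row $0$ of $Av=\kappa v$ gives $Bv=0$, and the other rows give $Kv=\kappa v$. This contradicts Eq.~(\ref{nodark}).

For small $\tau>0$ the rows $e_0[(e^{A\tau}-1)/\tau]^r$ are therefore independent, and so are the rows $e_0e^{Ar\tau}$, which span the same space. The determinant of the latter rows is $\det U$. Thus $\det U$ is an entire function of $\tau$ that is not identically zero. The same is true of each $u_0(r\tau)$, since $u_0(0)=1$. Their zeros form a discrete set.

\section{Derivation of statements (i) and (iii)}\label{appB}

\subsection{Action of the generator}

Put $z=e^{i(\theta_1-\theta_0)}$ and $\bar B=\sum_{j\ge1}b_j^*\sigma_j$. Then $J_{0j}=zb_j$, and the terms of Eq.~(\ref{L}) that couple the ancilla to the register are
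\begin{equation}
z[s^\dagger,X]B+z^*B^\dagger[X,s]+z[\bar B^\dagger,X]s+z^*s^\dagger[X,\bar B].
\end{equation}
For a register operator $Y$ we find
\begin{align}
\mathcal L(1\otimes Y)={}&1\otimes\mathcal DY+z\,s\otimes[\bar B^\dagger,Y]\nonumber\\
&+z^*s^\dagger\otimes[Y,\bar B],\label{L1}\\
\mathcal L(n\otimes Y)={}&n\otimes(\mathcal D-\gamma)Y-z^*s\otimes B^\dagger Y\nonumber\\
&-z\,s^\dagger\otimes YB,\label{Ln}\\
\mathcal L(s\otimes Y)={}&s\otimes(\mathcal D-\tfrac\gamma2)Y+z(2n-1)\otimes YB\nonumber\\
&+z^*n\otimes[Y,\bar B].\label{Ls}
\end{align}
The action on $s^\dagger\otimes Y$ follows from $\mathcal L(X^\dagger)=(\mathcal LX)^\dagger$. In the one-way variant the terms containing $\bar B$ are absent.

Let $\Pi_-$ and $\Pi_+$ project onto the operators $s\otimes Y$ and $s^\dagger\otimes Y$, and let $\Pi_0$ project onto the span of $1\otimes Y$ and $n\otimes Y$. Then $\mathcal Z=i(\Pi_+-\Pi_-)$. The decoupled generator $\mathcal L^{(0)}=\sum_a\Pi_a\mathcal L\Pi_a$ consists of the first term in each of Eqs.~(\ref{L1})--(\ref{Ls}) and in the adjoint of Eq.~(\ref{Ls}).

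\subsection{The linear span of one step}

Let $\mathcal S$ be the complex span of the maps $e^{\tau(\mathcal L+f\mathcal Z)}$ allowed by Eq.~(\ref{box}), and let $\mathcal S^M$ be the span of products of $M$ elements of $\mathcal S$. By multilinearity, the operators $E$ of all $M$-step pulses with $h=0$ span the space
\begin{equation}\label{O}
\{\langle g|(\Phi n)|g\rangle:\ \Phi\in\mathcal S^M\}.
\end{equation}

A linear functional that vanishes on $\mathcal S$ defines an entire function of $(\tau,f)$ that vanishes on a real open set, and hence everywhere. Thus $\mathcal S$ contains $e^{\tau(\mathcal L+f\mathcal Z)}$ for all $\tau$ and $f$. Being finite-dimensional, it also contains all limits and derivatives of these maps. In particular it contains $\mathcal L$ and the identity map, so $\mathcal S^{M'}\subset\mathcal S^M$ for $M'\le M$.

The map $\mathcal U(t)=e^{-tf\mathcal Z}e^{t(\mathcal L+f\mathcal Z)}$ satisfies
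\begin{equation}
\dot{\mathcal U}=\left(\mathcal L^{(0)}+e^{ift}\mathcal V_1+e^{-ift}\mathcal V_2\right)\mathcal U,
\end{equation}
where $\mathcal V_{1,2}$ do not depend on $f$. For real $f$ and fixed $t$, both $\mathcal U$ and $\dot{\mathcal U}$ are bounded uniformly in $f$. Duhamel's formula and one integration by parts give $\mathcal U(t)=e^{t\mathcal L^{(0)}}+O(1/f)$.

Taking $f=(\alpha+2\pi m)/t$ with integer $m\to\infty$, we conclude that $e^{\alpha\mathcal Z}e^{t\mathcal L^{(0)}}\in\mathcal S$ for all real $\alpha$ and $t>0$. We take Fourier components in $\alpha$, as in phase cycling \cite{Cycling}, and differentiate in $t$. This gives
\begin{equation}\label{tools}
\pi(\mathcal L^{(0)})\,e^{t\mathcal L^{(0)}}\Pi_a\in\mathcal S,\qquad a=0,\pm,
\end{equation}
for every polynomial $\pi$ and all $t\ge0$. Large $f$ is used only to identify $\mathcal S$. The actual pulses obey Eq.~(\ref{box}).

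\subsection{Frequency modulation only}

Consider the element of $\mathcal S^4$
\begin{equation}
\Phi_{t't}=\left(e^{t'\mathcal L^{(0)}}\Pi_0\right)\mathcal L\left(e^{t\mathcal L^{(0)}}\Pi_-\right)\mathcal L .
\end{equation}
Equations~(\ref{Ln}) and (\ref{Ls}) give
\begin{align}
\Phi_{t't}(n\otimes Y)=e^{-\gamma t/2}\big(&1\otimes\mathcal B_{t'}\mathcal A_tY\nonumber\\
&-2e^{-\gamma t'}n\otimes\mathcal B^\zeta_{t'}\mathcal A_tY\big),\label{loop}
\end{align}
where
\begin{equation}
\mathcal B^\zeta_tY=e^{t\mathcal D}\left(YB+\zeta[Y,\bar B]\right),\qquad\zeta=\tfrac12z^{*2}.
\end{equation}
If $Y\in\mathcal N$, both register operators in Eq.~(\ref{loop}) are in $\mathcal N$.

On $1\otimes\mathcal N$ and $n\otimes\mathcal N$, the map $\mathcal L^{(0)}$ acts as $\mathcal D$ and $\mathcal D-\gamma$. For $\gamma\notin\Delta$ these have disjoint spectra, so their minimal polynomials are coprime. Hence there is a polynomial $\pi$ with $\pi(\mathcal D)=0$ and $\pi(\mathcal D-\gamma)=1$ on $\mathcal N$. By Eq.~(\ref{tools}), the map $\pi(\mathcal L^{(0)})\Phi_{t't}$ still belongs to $\mathcal S^4$. It keeps only the second term in Eq.~(\ref{loop}).

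Starting from $n\otimes1$, we apply $p-1$ such maps and then one map $\Phi_{t't}$. Taking $\langle g|\cdots|g\rangle$ selects the first term of the last application. For $M=4N$ and $1\le p\le N$, the space (\ref{O}) therefore contains
\begin{equation}\label{Yz}
\mathcal B_{t_p'}\mathcal A_{t_p}\,\mathcal B^\zeta_{t_{p-1}'}\mathcal A_{t_{p-1}}\cdots\mathcal B^\zeta_{t_1'}\mathcal A_{t_1}1 .
\end{equation}

Regard $\zeta$ as a complex variable. The operator (\ref{Yz}) lies in $\mathcal N$, is a polynomial in $\zeta$ of degree at most $p-1$, and reduces to Eq.~(\ref{words}) at $\zeta=0$. By Appendix~\ref{appA}, we can choose $\binom Np^2$ sets of times for each $p$ so that these operators, together with $1$, form a basis of $\mathcal N$ at $\zeta=0$. The determinant of their coordinates is then a nonzero polynomial in $\zeta$. Its degree is less than
\begin{equation}
\sum_{p=0}^Np\binom Np^2=\frac{N\nu}{2}.
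\end{equation}

The operator (\ref{Yz}) does not depend on $\gamma$, and it depends on $\Gamma_0$ only through the factor $\Gamma_0^p$. The roots of the polynomial are thus fixed by the register. Let $\Sigma$ be the set of values $1/(2\zeta)$ at these roots. Since $z^2=1/(2\zeta)$, Eq.~(\ref{generic}) implies that the operators $E$ and $1$ span $\mathcal N$.

In the one-way variant, Eq.~(\ref{loop}) holds with $\zeta=0$, and $\Phi_{t't}(1\otimes Y)=0$ by Eq.~(\ref{L1}). Products of the maps $\Phi_{t't}$ then give the operators (\ref{words}) directly, and no restriction on the ancilla arises.

Finally we bound $\Delta$. By the triangular structure in Appendix~\ref{appA}, the eigenvalues of $\mathcal D$ on $\mathcal N$ are $\kappa^*+\kappa'$, where $\kappa$ and $\kappa'$ are eigenvalues of $K$ in the same $\mathcal H_p$. By Eq.~(\ref{K2}) and $\|c_\pm\|\le\sum_j\sqrt{\Gamma_j}$, their real parts lie between $-(\sum_j\sqrt{\Gamma_j})^2$ and $0$. This gives the bound quoted in Subsection~\ref{mod}.

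\subsection{Driven ancilla}

Let $\mathcal S_h$ be the span of one step with the drive included. It contains $\mathcal S$ and, by differentiation, $\mathcal X$. We have $\mathcal X(s\otimes Y)=i(2n-1)\otimes Y$ and $\mathcal X(s^\dagger\otimes Y)=-i(2n-1)\otimes Y$. The map
\begin{equation}
\mathcal T=\mathcal L^{(0)}\mathcal X-\mathcal X\mathcal L^{(0)}-\tfrac\gamma2\mathcal X
\end{equation}
belongs to $\mathcal S_h^2$ and satisfies
\begin{equation}
\mathcal T(s\otimes Y)=-2i\gamma\,n\otimes Y=-\mathcal T(s^\dagger\otimes Y).
\end{equation}
Together with Eq.~(\ref{Ln}), this yields
\begin{align}
\mathcal T\left(e^{t\mathcal L^{(0)}}\Pi_-\right)\mathcal L(n\otimes Y)&=2i\gamma z^*e^{-\gamma t/2}\,n\otimes\mathcal A_tY,\\
\mathcal T\left(e^{t\mathcal L^{(0)}}\Pi_+\right)\mathcal L(n\otimes Y)&=-2i\gamma z\,e^{-\gamma t/2}\,n\otimes\mathcal B_tY .
\end{align}
Each factor $\mathcal A$ or $\mathcal B$ therefore costs four steps. In the last factor we replace $\mathcal T$ by $\mathcal X$, which produces $2n-1$ in place of $n$, and we use $\langle g|(2n-1)|g\rangle=-1$. Every operator (\ref{words2}) with $p+q\ge1$ thus lies in the span of the operators $E$ for pulses of $8N$ steps. Together with $1$, they span all register operators.

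\subsection{Choice of the pulses}

We have shown that $1$ and the operators $E$ span the required space, whose dimension is $\nu$ in case (i) and $4^N$ in case (iii). Hence some $\nu-1$ or $4^N-1$ allowed pulses complete $1$ to a basis. The determinant of the coordinates of $1,E_1,E_2,\dots$ is a real-analytic function of all the pulse parameters on the connected open set given by Eq.~(\ref{box}). It is not identically zero, so it vanishes only on a set of measure zero. Statements (i) and (iii) follow.

\end{document}
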